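\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand\S{{\mathcal S}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\cI{{\mathcal I}}
\newcommand\RR{{\mathbb R}}
\newcommand\Al{\operatorname{Allow}}
\newcommand\Cyc{\operatorname{Cyc}}
\newcommand\Pat{\operatorname{Pat}}
\newcommand\lap{\operatorname{lap}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\Id{\operatorname{Id}}
\newcommand\one{\mathbf 1}
\newcommand\hp{\hat\pi}
\newcommand\eps{\varepsilon}

\title{The number of permutations realized by a smooth interval map}
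\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The allowed patterns of an interval map are the permutations that record the relative order of consecutive points of an orbit. Bandt, Keller and Pompe proved that, for a map with finitely many monotone pieces, their exponential growth rate is the topological entropy. Misiurewicz showed that this fails for general continuous maps. We determine the growth rate for every $C^1$ map, with no assumption on its critical points. The rate always exists, and it is the larger of the entropy and an explicit quantity, at most $\log 2$, that comes from periodic critical points. Thus it equals the entropy whenever the map is transitive or has entropy at least $\log 2$. If only periodic orbits are counted, the upper growth rate is the entropy for all $C^1$ maps. Both results fail if the derivative is allowed a single discontinuity. The main step is to count the permutations with few turning points that are realized by all continuous maps of entropy at most $h$ taken together.
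\end{abstract}

\noindent{\bf Key words.} allowed pattern, topological entropy, permutation entropy, periodic orbit

\smallskip
\noindent{\bf AMS subject classifications.} Primary 37E15; Secondary 05A05, 05A16, 37B40, 37E05

\section{Introduction and definitions}

The use of permutations in the analysis of time series rests on a theorem of Bandt, Keller and Pompe~\cite{BKP}. If $f$ is a piecewise monotone interval map with topological entropy $h(f)$, then only $e^{h(f)n+o(n)}$ of the $n!$ possible orderings occur among $n$ consecutive points of its orbits. Hence deterministic sequences have forbidden patterns, and the complexity of the map can be found from comparisons alone. Exact enumeration began with Elizalde's formula for the shift on $N$ symbols~\cite{Eli}, which built on~\cite{AEK}, and the patterns of other shifts were later studied in~\cite{EliBeta,AEM}. The first problem posed in~\cite{Eli} is to understand how the allowed patterns depend on the map. The last one is to relate them to the permutations given by periodic orbits.

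The results just mentioned need the map to have finitely many monotone pieces. Misiurewicz~\cite{Mis} proved that counting patterns does not give the entropy of an arbitrary continuous map. He also proved that, in the piecewise monotone case, one may count the permutations of periodic orbits instead. For the measure-theoretic version of the problem, Gutjahr and Keller~\cite{GK} allow countably many monotone pieces forming a partition of finite entropy, while Maga and Szepessy~\cite{MS} show that the corresponding limit does not exist for a generic continuous map preserving Lebesgue measure. None of these results determines the number of patterns of a smooth map, whose turning points can accumulate on a Cantor set.

In this paper we find the growth rate for the whole class of $C^1$ maps. Writing $\Al_n(f)$ for the set of patterns of length $n$, and $\Cyc_n(f)$ for the set of cyclic permutations given by orbits of period $n$, we prove that
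$$\lim_{n\to\infty}\frac1n\log^+|\Al_n(f)|=\max\{h(f),\beta(f)\},\qquad
\limsup_{n\to\infty}\frac1n\log^+|\Cyc_n(f)|=h(f).$$
The number $\beta(f)\in[0,\log2]$ is defined in Section~\ref{sec:side}. It vanishes unless $f$ oscillates infinitely often near a periodic critical point, and it can be positive for a $C^\infty$ map of zero entropy. In contrast with the second formula, the number of periodic orbits of a smooth map can grow arbitrarily fast~\cite{KK,Asa}.

The rest of this section fixes the terminology. In Section~\ref{sec:seq} we bound the number of sequences of permutations with prescribed descent sets and limited expansion. In Section~\ref{sec:laps} we deduce a version of the Bandt--Keller--Pompe theorem that holds for all continuous maps at once, and lets the number of monotone pieces grow linearly with $n$. The two formulas above are proved in Sections~\ref{sec:main} and~\ref{sec:per}. Section~\ref{sec:cont} gives a criterion for continuous maps and shows that the $C^1$ hypothesis cannot be relaxed to differentiability. Section~\ref{sec:open} contains open questions.

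\subsection{Patterns, cycles and laps}

Let $[n]=\{1,\dots,n\}$, and let $\S_n$ be the set of permutations $\pi=[\pi(1),\dots,\pi(n)]$ of $[n]$. The descent set of $\pi$ is $D(\pi)=\{i:\pi(i)>\pi(i+1)\}$. We put $\log^+a=\log\max\{a,1\}$, and we denote the spectral radius of a matrix $A$ by $\rho(A)$.

By a {\em map} we always mean a continuous function $f:I\to I$, where $I$ is a compact interval. An {\em orbit segment} is a sequence $x_1,\dots,x_n$ with $x_{t+1}=f(x_t)$. When its points are distinct, its {\em pattern} $\Pat(x_1,f,n)$ is the permutation $\pi\in\S_n$ in which $\pi(t)$ is the rank of $x_t$. These patterns form the set $\Al_n(f)$. A periodic orbit $y_1<\dots<y_n$ defines a cyclic permutation $\theta$ by $f(y_i)=y_{\theta(i)}$, and these cycles form the set $\Cyc_n(f)$. The pattern of one full period determines the cycle, so $|\Cyc_n(f)|\le|\Al_n(f)|$.

As in~\cite{Eli}, we attach to $\pi\in\S_n$ the marked cycle $\hp$ given by $\hp(\pi(t))=\pi(t+1)$ for $t<n$ and $\hp(\pi(n))=\star$. Let $\lap(\pi)$ be the least $k\ge1$ such that the sequence $\hp(1),\dots,\hp(n)$, with the $\star$ deleted, is a concatenation of $k$ monotone sequences. For example, $\pi=[3,5,2,6,1,4]$ has $\hp=[4,6,5,\star,2,1]$ and $\lap(\pi)=2$. By the formula in~\cite{Eli}, $\lap(\pi)$ is at most the number of symbols that a shift needs in order to realize $\pi$.

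If an orbit segment with pattern $\pi$ is covered by $k$ disjoint intervals (possibly single points) on each of which $f$ is monotone, then $\lap(\pi)\le k$.

\subsection{Topological entropy}

An {\em $s$-horseshoe} for a map $g$ consists of nondegenerate closed intervals $J_1,\dots,J_s$ with disjoint interiors such that $g(J_a)\supseteq J_1\cup\dots\cup J_s$ for every $a$. It is {\em strict} if the intervals are disjoint. In that case, each infinite word $u$ over $[s]$ is the itinerary of some point $x$, meaning that $g^{i-1}(x)\in J_{u_i}$ for all $i$. If $u$ has period $q$, one can choose $x$ with $g^q(x)=x$. We will use the following standard description of the entropy; see~\cite[Chapter 4]{ALM} or~\cite[Chapter 4]{Rue}. Part (b) is due to Misiurewicz~\cite{MisH}.

\begin{proposition}\label{prop:horse} Let $f$ be a map.
\begin{enumerate}
\item[(a)] If $f^p$ has an $s$-horseshoe, then $h(f)\ge\frac1p\log s$.
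\item[(b)] If $0\le a<h(f)$, then some $f^p$ has a strict $s$-horseshoe with $\frac1p\log s>a$.
\end{enumerate}
\end{proposition}

Recall also that Lipschitz maps, and so $C^1$ maps, have finite entropy.

\subsection{The side graph of a periodic orbit}\label{sec:side}

Let $P$ be a periodic orbit of $f$. Its {\em side graph} $G_P$ has vertex set $P\times\{+1,-1\}$. There is an arrow $(q,s)\to(f(q),s')$ if there are points $x\in I$ arbitrarily close to $q$ with
$$\sgn(x-q)=s\quad\text{and}\quad\sgn(f(x)-f(q))=s'.$$
Identifying $G_P$ with its adjacency matrix, define
$$\beta(P)=\log^+\rho(G_P),\qquad \beta(f)=\sup_P\beta(P).$$
At most two arrows leave each vertex, so $\beta(f)\le\log2$. If $f$ is monotone on both one-sided neighborhoods of each point of $P$, then at most one arrow leaves each vertex, and $\beta(P)=0$. In particular, if $f$ is $C^1$ and $\beta(P)>0$, then $f'$ vanishes at a point of $P$.

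\section{The number of sequences of permutations with given descents}\label{sec:seq}

Fix $m\ge2$ and let $d=m-1$. The {\em transition matrix} of $\sigma\in\S_m$ is the $d\times d$ matrix $A_\sigma$ whose $(i,j)$ entry is $1$ if
$$\min\{\sigma(i),\sigma(i+1)\}\le j<\max\{\sigma(i),\sigma(i+1)\},$$
and $0$ otherwise. We think of $i\in[d]$ as the gap between the points $i$ and $i+1$, so that row $i$ lists the gaps covered by the image of gap $i$. For a product $A=A_{\sigma_1}\cdots A_{\sigma_R}$ and $\varphi\in\RR^d$, let
$$F_A(\varphi)=\sum_{j=1}^d\log\Big(\sum_{i=1}^d e^{\varphi_i}A_{ij}\Big)-\sum_{i=1}^d\varphi_i .$$
In terms of the row vector $w=(e^{\varphi_1},\dots,e^{\varphi_d})$, this says that $e^{F_A(\varphi)}=\prod_j(wA)_j/\prod_iw_i$. Adding a constant to all the $\varphi_i$ does not change $F_A(\varphi)$.

This section is devoted to the following bound, which does not depend on $R$.

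\begin{theorem}\label{th:seq}
Let $D_1,\dots,D_R\subseteq[d]$ and $T\ge0$. Consider the sequences $(\sigma_1,\dots,\sigma_R)\in\S_m^R$ such that $D(\sigma_r)=D_r$ for all $r$, and such that $A=A_{\sigma_1}\cdots A_{\sigma_R}$ satisfies $F_A(\varphi)\le T$ for some $\varphi\in\RR^d$. Their number is at most
$$\big(3000\,(1+T/d)\big)^d\,e^T.$$
\end{theorem}

The vector $\varphi$ may depend on the sequence. Our first lemma handles a fixed $\varphi$. It adapts a volume computation that is familiar from the theory of interval exchanges~\cite{Vee,Ker}.

\begin{lemma}\label{lem:volume}
For each $\varphi\in\RR^d$ we have $\sum e^{-F_A(\varphi)}\le1$, where the sum is over all sequences $(\sigma_1,\dots,\sigma_R)$ with descent sets $D_1,\dots,D_R$.
\end{lemma}

\begin{proof}
Given $\ell\in\RR_{>0}^d$, take $y_1<\dots<y_m$ with $y_{j+1}-y_j=\ell_j$. Then
$$(A_\sigma\ell)_i=|y_{\sigma(i+1)}-y_{\sigma(i)}|>0.$$
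The forms $y_{\sigma(i+1)}-y_{\sigma(i)}$ and the forms $y_{j+1}-y_j$ are integer combinations of each other, so $\det A_\sigma=\pm1$. The vector $A_\sigma\ell$ and the set $D(\sigma)$ determine the sequence $y_{\sigma(1)},\dots,y_{\sigma(m)}$ up to translation, and hence they determine $\sigma$ and $\ell$. Using this $R$ times, we see that the cones $A\,\RR_{>0}^d\subseteq\RR^d_{>0}$ of the different sequences in the sum are disjoint. Now, with $w_i=e^{\varphi_i}$,
$$\int_{A\RR_{>0}^d}e^{-wv}\,dv=\int_{\RR_{>0}^d}e^{-wA\ell}\,d\ell=\prod_j\frac1{(wA)_j},$$
while the integral of $e^{-wv}$ over $\RR_{>0}^d$ is $\prod_i1/w_i$.
\end{proof}

We now show that few vectors $\varphi$ are needed. Fix a sequence $(\sigma_1,\dots,\sigma_R)$ with product matrix $A$. For $S\subseteq[d]$, let
$$\Gamma(S)=\{j: A_{ij}>0\text{ for some }i\in S\}.$$
If $S$ is a nonempty interval of $[d]$, let $S^+=S\cup\{1+\max S\}$ be the set of endpoints of its gaps. When $R=1$, we have $\Gamma(S)=\{j:\min\sigma_1(S^+)\le j<\max\sigma_1(S^+)\}$. By induction on $R$, the set $\Gamma(S)$ is always an interval, and
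\begin{equation}\label{eq:points}
\sigma_R\circ\dots\circ\sigma_1(S^+)\subseteq\Gamma(S)^+ .
\end{equation}
In particular $|\Gamma(S)|\ge|S|$. We call the interval $S$ a {\em block} if $|\Gamma(S)|=|S|$. We denote the indicator vector of $S$ by $\one_S$.

\begin{lemma}\label{lem:raise}
If $S$ is a block and $u\ge0$, then $F_A(\varphi+u\one_S)\le F_A(\varphi)$.
\end{lemma}

\begin{proof}
In the first sum in the definition of $F_A$, only the $|S|$ terms with $j\in\Gamma(S)$ change, and each grows by at most $u$. The second sum grows by exactly $u|S|$.
\end{proof}

Suppose that $\varphi$ has nonnegative integer entries. For $t\ge1$, let $E_t=\{i:\varphi_i\ge t\}$. For an interval $S$, let $a_S$ be the number of integers $t\ge1$ for which $S$ is a maximal interval of $E_t$. Then $\varphi=\sum_Sa_S\one_S$.

\begin{lemma}\label{lem:nonblock}
The sum of $a_S$ over the intervals $S$ that are not blocks is at most $2F_A(\varphi)$.
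\end{lemma}

\begin{proof}
The entries of $A$ are nonnegative integers and no column is zero. Therefore
\begin{equation}\label{eq:layers}
F_A(\varphi)\ge\sum_j\max\{\varphi_i:A_{ij}>0\}-\sum_i\varphi_i=\sum_{t\ge1}\big(|\Gamma(E_t)|-|E_t|\big).
\end{equation}
Fix $t$. For each maximal interval $S$ of $E_t$, the interval $\Gamma(S)$ lies in exactly one maximal interval $H$ of $\Gamma(E_t)$. Let $S_1,\dots,S_c$ be those that correspond to a given $H$. The sets $S_1^+,\dots,S_c^+$ are disjoint, so~\eqref{eq:points} gives $|H|+1\ge\sum_b(|S_b|+1)$, that is,
$$|H|-\sum_{b=1}^c|S_b|\ge c-1.$$
If $c\ge2$, the left side is at least $c/2$. If $c=1$, then $H=\Gamma(S_1)$, and the left side is at least $1$ unless $S_1$ is a block. Summing over $H$, we find that $|\Gamma(E_t)|-|E_t|$ is at least half the number of maximal intervals of $E_t$ that are not blocks. The lemma follows from~\eqref{eq:layers}.
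\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:seq}]
For each sequence to be counted, choose $\varphi$ with $F_A(\varphi)\le T$. Round its entries up, and add an integer constant to make them nonnegative. The new vector $\varphi=\sum_Sa_S\one_S$ has $F_A(\varphi)\le T+d$. There are finitely many sequences, so we can choose one number $M$ larger than all the coefficients $a_S$ that occur. Let $\cI=\{S:a_S>0\}$, and put
$$\psi=\sum_{\substack{S\in\cI\\ S\text{ a block}}}M\one_S+\sum_{\substack{S\in\cI\\ S\text{ not a block}}}a_S\one_S .$$
By Lemma~\ref{lem:raise}, $F_A(\psi)\le T+d$. By Lemma~\ref{lem:volume}, a given $\psi$ arises from at most $e^{T+d}$ sequences.

It remains to count the possible vectors $\psi$. Any two members of $\cI$ are nested or disjoint. If $S\in\cI$ and $i$ minimizes $\varphi$ on $S$, then $S$ is the smallest member of $\cI$ that contains $i$. Thus $|\cI|\le d$. We can therefore encode $\cI$ by a word with $d$ dots and at most $d$ pairs of parentheses, padded with blanks to length $3d$. This gives at most $4^{3d}$ choices for $\cI$, and there are at most $2^d$ ways to say which members are blocks. By Lemma~\ref{lem:nonblock}, the remaining coefficients add up to at most $U=\lfloor2T+2d\rfloor$, so they can be chosen in at most $\binom{U+d}{d}\le(e(3+2T/d))^d$ ways. The number of sequences is at most $(128e^2(3+2T/d))^de^T$, and $384e^2<3000$.
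\end{proof}

\section{The number of patterns with few laps}\label{sec:laps}

Let $\cL_n(k,h)$ be the set of $\pi\in\S_n$ with $\lap(\pi)\le k$ that are allowed patterns of at least one map of entropy at most $h$. The map may depend on $\pi$.

\begin{theorem}\label{th:laps}
For every $h\ge0$ and $\delta>0$ there is $\eps>0$ such that
$$|\cL_n(\eps n,h)|\le e^{(h+\delta)n}\quad\text{for all sufficiently large }n.$$
\end{theorem}

The exponent is the best possible, since by~\cite{BKP} a single piecewise monotone map of entropy $h$ attains it. Hence $|\cL_n(k_n,h)|=e^{hn+o(n)}$ whenever $k_n\to\infty$ and $k_n=o(n)$.

The difficulty is that a loss of $n^k$ or $k!$, harmless when $k$ is fixed, is superexponential when $k=\eps n$. We will cut the orbit into many stretches of a fixed length $R$, let them move simultaneously, and apply Theorem~\ref{th:seq}. To control the two ends of the orbit we first need an estimate on matrices.

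\subsection{Matrices with few laps}

We say that a $\nu\times\nu$ matrix $B$ {\em has $k$ laps} if there are integers $0=a_0<a_1<\dots<a_k=\nu$ and weakly monotone functions $g_c:\{a_{c-1},\dots,a_c\}\to\{0,\dots,\nu\}$, for $c\in[k]$, with the following property. For $a_{c-1}<i\le a_c$, row $i$ of $B$ is the indicator vector of
$$\big\{j:\ \min\{g_c(i-1),g_c(i)\}<j\le\max\{g_c(i-1),g_c(i)\}\big\}.$$
We do not require $g_c$ and $g_{c+1}$ to agree at $a_c$. The $k\times k$ matrix in the next proof is a version of the kneading matrix of Milnor and Thurston~\cite{MT}.

\begin{lemma}\label{lem:resolvent}
Let $\lambda\ge1$ and $0<z<1/\lambda$. There is a constant $K=K(\lambda,z)>0$ such that, if $B$ has $k$ laps and $\rho(B)\le\lambda$, then the row vector $w=(1,\dots,1)(\Id-zB)^{-1}$ satisfies $1\le w_j\le e^{Kk}$ for all $j$.
\end{lemma}

\begin{proof}
The lower bound follows from $(\Id-zB)^{-1}=\sum_{i\ge0}z^iB^i$. For the upper bound, fix $j$. Let $\chi(a)$ be $1$ if $a\ge j$ and $0$ otherwise. Let $s_c=1$ if $g_c$ is nondecreasing, and $s_c=-1$ otherwise. For complex $\zeta$ with $|\zeta|<1/\lambda$ and for $\gamma\in\{0,1\}$, consider the system
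\begin{equation}\label{eq:system}
X(0)=0,\qquad X(a)=\zeta s_cX(g_c(a))+b_c+\gamma\chi(a)\quad(c\in[k],\ a_{c-1}\le a\le a_c)
\end{equation}
in the unknowns $X(0),\dots,X(\nu)$ and $b=(b_1,\dots,b_k)$. Put $\ell_i=X(i)-X(i-1)$. Subtracting consecutive equations shows that $X$ solves~\eqref{eq:system} for some $b$ if and only if $X(0)=0$ and $\ell=\zeta B\ell+\gamma\one_{\{j\}}$. In that case $X$ determines $b$. Since $\Id-\zeta B$ is invertible, \eqref{eq:system} has a unique solution. For $\zeta=z$ and $\gamma=1$, it satisfies $X(\nu)=\sum_i\ell_i=w_j$.

For each $a\in\{0,\dots,\nu\}$, select the equation $X(a)=\zeta s_cX(g_c(a))+b_c+\gamma\chi(a)$ with the smallest possible $c$. Since $|\zeta|<1$, the selected equations can be solved by iteration, and they are equivalent to
\begin{equation}\label{eq:X}
X(a)=\sum_{c=1}^k\alpha_{a,c}(\zeta)\,b_c+\gamma\,\eta_a(\zeta)\qquad(0\le a\le\nu).
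\end{equation}
Here $\alpha_{a,c}$ and $\eta_a$ are power series, and both $\sum_c|\alpha_{a,c}(\zeta)|$ and $|\eta_a(\zeta)|$ are at most $1/(1-|\zeta|)$. The remaining equations amount to $X(0)=0$ and
$$b_{c+1}-b_c+\zeta\big(s_{c+1}X(g_{c+1}(a_c))-s_cX(g_c(a_c))\big)=0\qquad(1\le c<k).$$
Substituting~\eqref{eq:X} turns them into a $k\times k$ system $Q(\zeta)b=\gamma v(\zeta)$. The rows of $Q(0)$ are the forms $b_1,b_2-b_1,\dots,b_k-b_{k-1}$, so $\det Q(0)=1$. By uniqueness for $\gamma=0$, we have $\det Q(\zeta)\ne0$ whenever $|\zeta|<1/\lambda$.

Fix $r$ with $z<r<1/\lambda$, and let $C=2/(1-r)$. For $|\zeta|<r$, each row of $Q(\zeta)$ has absolute sum at most $C$, and each entry of $v(\zeta)$ has modulus at most $C$. Hence
$$u(\zeta)=k\log C-\log|\det Q(\zeta)|$$
is a nonnegative harmonic function on this disk. Harnack's inequality gives $u(z)\le\frac{r+z}{r-z}\,k\log C$. By Cramer's rule, the solution for $\zeta=z$ and $\gamma=1$ satisfies
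$$|b_c|\le\frac{(2C)^k}{|\det Q(z)|}=2^ke^{u(z)}\le\big(2C^{(r+z)/(r-z)}\big)^k .$$
Finally, \eqref{eq:X} gives $w_j=X(\nu)\le(1+\max_c|b_c|)/(1-z)$.
\end{proof}

\subsection{Cutting an orbit into stretches}

Fix integers $R,k\ge1$, and suppose that $n=mR+1$ with $m\ge2$. As before, $d=m-1$. Let $\pi\in\cL_n(k,h)$ be the pattern of an orbit segment $x_1,\dots,x_n$ of a map $f$ with $h(f)\le h$. Define
$$P_r=\{x_{r+1},x_{r+1+R},\dots,x_{r+1+(m-1)R}\}\qquad(0\le r\le R).$$
The sets $P_0,\dots,P_{R-1}$ partition $\{x_1,\dots,x_{n-1}\}$, and
\begin{equation}\label{eq:close}
P_R\setminus\{x_n\}=P_0\setminus\{x_1\}.
\end{equation}
For $r\in[R]$, define $\sigma_r\in\S_m$ by requiring that $f$ send the $i$th smallest point of $P_{r-1}$ to the $\sigma_r(i)$th smallest point of $P_r$. These permutations depend only on $\pi$.

\begin{example}
Let $\pi=[3,5,2,6,1,7,4]$ and $R=2$. Identifying points with their ranks, $P_0=\{1,2,3\}$, $P_1=\{5,6,7\}$ and $P_2=\{1,2,4\}$. We get $\sigma_1=[3,2,1]$ and $\sigma_2=[2,1,3]$.
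\end{example}

Since $\lap(\pi)\le k$, we can split $\{x_1,\dots,x_n\}$, from left to right, into $k+2$ possibly empty {\em pieces}, so that one piece is $\{x_n\}$ and $f$ is monotone on each piece. Fix such a splitting. A {\em gap} of $P_r$ is a closed interval between two consecutive points of $P_r$. At most $k+1$ gaps of $P_{r-1}$ have their endpoints in different pieces. For any other gap, the direction of $f$ on its piece decides whether $\sigma_r$ has a descent there.

\begin{lemma}\label{lem:weight}
There is a constant $K'=K'(h,R)$ such that $A=A_{\sigma_1}\cdots A_{\sigma_R}$ satisfies
$$F_A(\varphi)\le\big((R+1)h+2\big)d+K'k\quad\text{for some }\varphi\in\RR^d.$$
\end{lemma}

\begin{proof}
Let $E$ be the $d\times d$ matrix with $E_{ji}=1$ if the $j$th gap of $P_R$ equals the $i$th gap of $P_0$, and $E_{ji}=0$ otherwise. By~\eqref{eq:close}, a gap of $P_0$ that contains neither $x_1$ nor $x_n$ is a gap of $P_R$. So $E$ is the matrix of an increasing partial matching, with at most three zero rows and at most three zero columns. Let
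$$B=\begin{pmatrix}0&A_{\sigma_1}&&\\ &\ddots&\ddots&\\ &&0&A_{\sigma_R}\\ E&&&0\end{pmatrix}.$$
A run of ascents or a run of descents of $\sigma_r$ gives one lap of $B$. By the remark before the lemma, the rows of each $A_{\sigma_r}$ need at most $2k+3$ laps. Each zero row of $E$ gives one lap. The other rows of $E$ form at most seven runs in which consecutive rows are matched to consecutive columns, and each run gives one lap. Thus $B$ has at most $k'=R(2k+3)+10$ laps.

We claim that $\rho(B)\le e^h$. Let $J$ be the $i$th gap of $P_0$. The entry $((AE)^q)_{ii}$ counts distinct chains $J=J_0,J_1,\dots,J_{qR}=J$, in which $J_t$ is a gap of $P_{t\bmod R}$. By the intermediate value theorem, these chains satisfy $f(J_{t-1})\supseteq J_t$. For each of them, choose closed intervals $J=H_0\supseteq H_1\supseteq\dots\supseteq H_{qR}$, where $H_t$ is a minimal subinterval of $H_{t-1}$ with $f^t(H_t)=J_t$, and where the choice of $H_t$ depends only on $J_0,\dots,J_t$. By minimality, $f^t$ sends the interior of $H_t$ into the interior of $J_t$. So different chains give intervals $H_{qR}$ with disjoint interiors, and these form a horseshoe for $f^{qR}$. Proposition~\ref{prop:horse}(a) gives $((AE)^q)_{ii}\le e^{qRh}$. Therefore
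$$\rho(B)^{R+1}=\rho(AE)=\limsup_{q\to\infty}\big(\operatorname{tr}(AE)^q\big)^{1/q}\le e^{Rh},$$
which proves the claim.

Apply Lemma~\ref{lem:resolvent} with $\lambda=e^h$ and $z=e^{-h-1/R}$, and split the resulting vector as $w=(w^{(0)},\dots,w^{(R)})$ with $w^{(r)}\in\RR^d$. Since $w\ge zwB$ entrywise,
$$w^{(0)}A\le z^{-R}w^{(R)},\qquad w^{(R)}E\le z^{-1}w^{(0)}.$$
Hence $(w^{(0)}A)_j\le z^{-R-1}w^{(0)}_i$ whenever $E_{ji}=1$. For the at most three unmatched $j$ we have $(w^{(0)}A)_j\le z^{-R-1}e^{Kk'}$, and for the unmatched $i$ we have $w_i^{(0)}\ge1$. Taking $\varphi_i=\log w_i^{(0)}$, we obtain
$$F_A(\varphi)\le d(R+1)(h+1/R)+3Kk'.$$
Since $(R+1)/R\le2$ and $k'\le(5R+10)k$, the lemma follows.
\end{proof}

The permutations $\sigma_r$ do not compare points in different sets $P_r$. The next lemma recovers these comparisons. It uses the principle, found in~\cite{BKP,Eli}, that an itinerary nearly determines a pattern.

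\begin{lemma}\label{lem:recover}
The pattern $\pi$ is determined by $\sigma_1,\dots,\sigma_R$ together with the following data:
\begin{enumerate}
\item[(i)] the direction of $f$ on each piece, and the index of the piece $\{x_n\}$;
\item[(ii)] for $0\le r<R$, the number of points of $P_r$ in each piece;
\item[(iii)] the rank of $x_1$ in $P_0$ and the rank of $x_n$ in $P_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the rank of $x_1$ in $P_0$, the permutations $\sigma_r$ give the ranks of $x_2,\dots,x_{R+1}$ in $P_1,\dots,P_R$. Then (iii) and~\eqref{eq:close} give the rank of $x_{R+1}$ in $P_0$, and we continue in the same way. Using (i) and (ii), we find the piece that contains each $x_t$.

We now compare $x_s$ with $x_t$, for $s<t$, by downward induction on $t$. If they are in different pieces, which is always the case for $t=n$, their order is known. Otherwise it is determined by the direction of $f$ on their piece and the order of $x_{s+1}$ and $x_{t+1}$.
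\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:laps}]
Suppose first that $n=mR+1$. There are at most
$$(k+2)\,2^{k+2}\binom{m+k+1}{k+1}^Rm^2$$
choices for the data (i)--(iii). Once they are fixed, there are at most $2^{(k+1)R}$ choices for the descent sets of $\sigma_1,\dots,\sigma_R$. By Lemma~\ref{lem:weight}, we can then count the sequences $(\sigma_1,\dots,\sigma_R)$ by Theorem~\ref{th:seq}, with $T=((R+1)h+2)d+K'k$. By Lemma~\ref{lem:recover}, the product of these three bounds is at least $|\cL_n(k,h)|$.

For general $n$, delete fewer than $R$ entries from the end of the pattern to reach a length of the form $mR+1$. This does not increase the number of laps, and each shorter pattern comes from at most $n^R$ longer ones.

Now take $k=\lfloor\eps n\rfloor$, and use $\binom ab\le(ea/b)^b$. We get
\begin{align*}
\limsup_{n\to\infty}\frac1n\log|\cL_n(\eps n,h)|\le{}& h+\frac{h+2}R+\frac1R\log\Big(3000\big((R+1)h+3+K'R\eps\big)\Big)\\
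&+K'\eps+(R+1)\eps\log2+R\eps\log\Big(e+\frac e{R\eps}\Big).
\end{align*}
For fixed $R$, the right side tends to
$$h+\frac{h+2}{R}+\frac1R\log\big(3000((R+1)h+3)\big)$$
as $\eps\to0$. Choose $R$ so that this is less than $h+\delta$, and then choose $\eps$ small enough.
\end{proof}

\section{The number of allowed patterns of a $C^1$ map}\label{sec:main}

We can now prove the main result of the paper.

\begin{theorem}\label{th:main}
For every $C^1$ map $f$ of a compact interval,
$$\lim_{n\to\infty}\frac1n\log^+|\Al_n(f)|=\max\{h(f),\beta(f)\}.$$
\end{theorem}

Throughout this section $f$ is $C^1$. An orbit $P$ of period $p$ is a {\em sink} if $|(f^p)'|<1$ on $P$. As noted in Section~\ref{sec:side}, an orbit with $\beta(P)>0$ contains a critical point, so it is a sink.

\begin{lemma}\label{lem:trap}
Let $P$ be a sink of period $p$. There are $\kappa<1$ and disjoint intervals $V_q\ni q$, for $q\in P$, open in $I$, such that for every $x\in V_q$:
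\begin{enumerate}
\item[(a)] $f(x)\in V_{f(q)}$;
\item[(b)] $|f^p(x)-q|\le\kappa|x-q|$;
\item[(c)] if $f(x)\ne f(q)$, then $(q,\sgn(x-q))\to(f(q),\sgn(f(x)-f(q)))$ is an arrow of $G_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose numbers $\kappa_q>|f'(q)|$ whose product $\kappa$ is less than $1$, and then numbers $c_q>0$ with $\kappa_qc_q\le c_{f(q)}$. Let $V_q=\{x\in I:|x-q|<uc_q\}$. For small $u>0$, these intervals are disjoint and $|f'|\le\kappa_q$ on $V_q$, which gives (a) and (b). By the definition of $G_P$, each of the finitely many missing arrows is excluded once $u$ is small, which gives (c).
\end{proof}

We fix such intervals for each sink, and call $V_P=\bigcup_{q\in P}V_q$ the {\em trap} of $P$. An orbit that enters $V_P$ stays there and converges to $P$. The two inequalities in Theorem~\ref{th:main} are proved separately.

\subsection{Proof of the lower bound}\label{sec:lower}

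Suppose that $f^p$ has a strict $s$-horseshoe with $s\ge2$, and let $q=\lfloor n/p\rfloor$. Extend each word $u\in[s]^q$ to an infinite word that is not eventually periodic, and take a point $x$ with this itinerary under $f^p$. Its orbit is infinite, so $\Pat(x,f,n)$ is defined. This pattern gives the order of the points $x,f^p(x),\dots,f^{(q-1)p}(x)$. Together with the number of occurrences of each letter in $u$, it determines $u$. Thus $|\Al_n(f)|\ge s^q/(q+1)^s$, and Proposition~\ref{prop:horse}(b) gives
\begin{equation}\label{eq:lowerh}
\liminf_{n\to\infty}\frac1n\log^+|\Al_n(f)|\ge h(f).
\end{equation}
This argument uses only the continuity of $f$.

Next, let $P$ be an orbit of period $p$ with $\beta(P)>0$, and let $(q_1,s_1)\to\dots\to(q_n,s_n)$ be a path in $G_P$, with $n\ge2$. Put
$$Y_t=\{y\in I:\ \sgn(f^{u-t}(y)-q_u)=s_u\text{ for }t\le u\le n\}.$$
We claim that $Y_t$ accumulates at $q_t$. For $t=n$, this holds because the last arrow shows that $I$ has points on side $s_n$ of $q_n$. For $t<n$, take $x$ arbitrarily close to $q_t$, on side $s_t$, with $f(x)$ on side $s_{t+1}$ of $q_{t+1}$. By downward induction, $Y_{t+1}$ has a point strictly between $q_{t+1}$ and $f(x)$. This point has a preimage strictly between $q_t$ and $x$, which lies in $Y_t$. The claim follows.

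Take $x_1\in Y_1\cap V_{q_1}$. The points $x_1,\dots,x_n$ of its orbit are not in $P$, so they are distinct by Lemma~\ref{lem:trap}(a,b). The path is determined by their pattern, the point $q_1$, and the number of the $x_t$ below each point of $P$. The number of paths is the sum of the entries of $G_P^{n-1}$, which is at least $\rho(G_P)^{n-1}$. Hence
$$|\Al_n(f)|\ge\frac{e^{(n-1)\beta(P)}}{p\,(n+1)^p}.$$
Together with~\eqref{eq:lowerh}, this proves the lower bound.

\subsection{Proof of the upper bound}\label{sec:upper}

A pattern with many laps forces frequent visits to the region where $f'$ is small, and such an orbit soon falls into a trap. The proof below uses the selection of times introduced by Pliss~\cite{Pli}. It is a finite version of the known fact that negative Lyapunov exponents come from attracting periodic orbits; compare~\cite{Prz}.

\begin{lemma}\label{lem:fewlaps}
For every $\eps\in(0,1)$ there are a finite set $\cP$ of sinks and a constant $C$ with the following property. If an orbit segment $x_1,\dots,x_n$ has pattern $\pi$ and avoids $V=\bigcup_{P\in\cP}V_P$, then $\lap(\pi)\le\eps n+C$.
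\end{lemma}

\begin{proof}
Let $L=\max\{1,\max|f'|\}$, and choose $\eta\in(0,1)$ with $\eta^\eps L\le1/2$. Choose $0<r<|I|$ so that $|f'|\le\eta$ at all points within distance $2r$ of a zero of $f'$. Let $U$ be the set of points of $I$ at distance less than $r$ from a zero of $f'$. The set $I\setminus U$ has a finite number $c_0$ of components, and $f$ is monotone on each of them. If $v$ points of the segment lie in $U$, then $\lap(\pi)\le v+c_0$. We need to bound $v$.

The basin of a sink $P$ is the increasing union of the open sets $f^{-i}(V_P)$, $i\ge0$. Let $W_P$ be the set of $x\in I$ such that the basin contains $I\cap(x-r,x+r)$. This is a compact subset of the basin. Let $\cP$ be the set of sinks with $W_P\ne\emptyset$. Different basins are disjoint, so $\cP$ is finite. By compactness, there is $i_0$ such that $f^{i_0}(W_P)\subseteq V_P$ for all $P\in\cP$.

Call $t\in[n]$ {\em good} if, for every $u$ with $t\le u\le n$, at least $\eps(u-t+1)$ of the points $x_t,\dots,x_u$ lie in $U$. We first show that there are at least $v-\eps n$ good times. Let
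$$\Delta_u=|\{t\le u:x_t\in U\}|-\eps u\qquad(0\le u\le n).$$
For each integer $j$ with $0\le j<\Delta_n$, let $t-1$ be the last index with $\Delta_{t-1}\le j$. Then $t\le n$ and $t$ is good. Different $j$ give different $t$, because $\Delta_t\le\Delta_{t-1}+1\le j+1$. So the number of good times is at least $\Delta_n=v-\eps n$.

Let $t$ be good, and let $J=I\cap[x_t-r,x_t+r]$. We claim that
\begin{equation}\label{eq:contract}
|(f^i)'|\le2^{-i}\ \text{ on }J\qquad(0\le i\le n-t).
\end{equation}
Suppose that this holds for all exponents less than $i$, and let $y\in J$. For $j<i$ we have $|f^j(y)-x_{t+j}|\le r$, so $|f'(f^j(y))|\le\eta$ whenever $x_{t+j}\in U$. Since $t$ is good, $|(f^i)'(y)|\le\eta^{\eps i}L^i\le2^{-i}$. This proves~\eqref{eq:contract}.

Suppose also that $|x_u-x_t|\le r/2$ for some $u$ with $t<u\le n$. By~\eqref{eq:contract}, $f^{u-t}$ is a contraction of $J$ into itself. Its fixed point lies on a sink $P$ whose basin contains $J$. Thus $x_t\in W_P$ and $f^{i_0}(x_t)\in V$. Since the segment avoids $V$, we must have $t>n-i_0$.

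It follows that the points $x_t$, for good $t\le n-i_0$, are at mutual distances greater than $r/2$. So there are at most $i_0+1+2|I|/r$ good times, and $v\le\eps n+i_0+1+2|I|/r$.
\end{proof}

\begin{proposition}\label{prop:outside}
For every $\delta>0$ there are a finite set $\cP$ of sinks and a constant $C_1$ such that, for all $n\ge0$, the orbit segments of length $n$ that avoid $V=\bigcup_{P\in\cP}V_P$ have at most $C_1e^{(h(f)+\delta)n}$ different patterns.
\end{proposition}

\begin{proof}
Take $\eps<1$ as in Theorem~\ref{th:laps} with $h=h(f)$, and apply Lemma~\ref{lem:fewlaps} with $\eps/2$. For large $n$, the patterns in question belong to $\cL_n(\eps n,h(f))$. The constant $C_1$ accounts for the other values of $n$.
\end{proof}

We now complete the proof of Theorem~\ref{th:main}. Fix $\delta>0$, take $\cP$ and $V$ as in Proposition~\ref{prop:outside}, and let $p_0$ be an upper bound on the periods in $\cP$. If an orbit segment of length $n+p_0$ has distinct points, then none of its first $n$ points lies on an orbit in $\cP$. So $|\Al_{n+p_0}(f)|$ is at most $(n+p_0)^{p_0}$ times the number of patterns of segments $x_1,\dots,x_n$ that have distinct points and do not meet any orbit in $\cP$.

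For such a segment, let $\tau\in\{0,\dots,n\}$ be the largest index such that $x_1,\dots,x_\tau\notin V$. If $\tau<n$, the points $x_{\tau+1},\dots,x_n$ lie in one trap $V_P$. By Lemma~\ref{lem:trap}(c), they trace a path with $n-\tau$ vertices in $G_P$. This path determines their relative order, because points on the same side of $q$ in $V_q$ get closer to $q$ as time increases. For $t\le\tau$, the point $x_t$ is outside every $V_q$, so it compares with all the points of $V_q$ as it does with $q$.

The pattern is therefore determined by $\tau$, the pattern of $x_1,\dots,x_\tau$, the orbit $P$, the path, and the number of points among $x_1,\dots,x_\tau$ below each $q\in P$. Since $\cP$ is finite, there are at most $C_2e^{(\beta(f)+\delta)(n-\tau)}$ choices for $P$ and the path, for some constant $C_2\ge1$. We conclude that
$$|\Al_{n+p_0}(f)|\le C_1C_2\,(n+p_0)^{p_0}(n+1)^{p_0}\sum_{\tau=0}^ne^{(h(f)+\delta)\tau+(\beta(f)+\delta)(n-\tau)} .$$
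Thus the upper growth rate is at most $\max\{h(f),\beta(f)\}+\delta$. As $\delta$ is arbitrary, Theorem~\ref{th:main} is proved.\qed

\begin{corollary}\label{cor:equal}
Let $f$ be a $C^1$ map that is transitive, or has $h(f)\ge\log2$, or has no periodic critical point. Then
$$\lim_{n\to\infty}\frac1n\log^+|\Al_n(f)|=h(f).$$
\end{corollary}

\begin{proof}
A transitive map has a dense orbit, and therefore no sink. So $\beta(f)=0$ in the first and third cases, and $\beta(f)\le\log2\le h(f)$ in the second.
\end{proof}

\begin{example}
The term $\beta(f)$ is needed even for $C^\infty$ maps. Let $f(x)=e^{-1/x^2}\sin(1/x)$ on $[-1,1]$, with $f(0)=0$. Since $|f(x)|<|x|$ for $x\ne0$, all orbits converge to $0$, and $h(f)=0$. The side graph of $\{0\}$ has all four arrows, so $\beta(f)=\log 2$ and every finite sequence of signs occurs along some orbit. The allowed patterns are those in which each entry is either larger than all the later entries or smaller than all of them. Hence $|\Al_n(f)|=2^{n-1}$.
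\end{example}

\section{Periodic orbits and invariant measures}\label{sec:per}

The term $\beta(f)$ comes from orbits that converge to a sink, so it disappears when we look only at recurrent orbits. The next theorem is the analogue, for all $C^1$ maps, of Misiurewicz's result~\cite{Mis} on piecewise monotone maps.

\begin{theorem}\label{th:cycles}
For every $C^1$ map $f$ of a compact interval,
$$\limsup_{n\to\infty}\frac1n\log^+|\Cyc_n(f)|=h(f).$$
\end{theorem}

\begin{proof}
Take $\cP$ and $V$ as in Proposition~\ref{prop:outside}. A periodic orbit that is not in $\cP$ avoids $V$. So $|\Cyc_n(f)|\le C_1e^{(h(f)+\delta)n}$ for large $n$, which gives the upper bound.

For the lower bound, which holds for every map, suppose that $f^p$ has a strict $s$-horseshoe with $s\ge2$, and let $q$ be prime. Each nonconstant word $u\in[s]^q$ gives a point $x$ of period $q$ under $f^p$ with itinerary $uuu\cdots$. Its period under $f$ is $q$ times a divisor of $p$. The cycle of its orbit, the rank of $x$ in the orbit, and the number of occurrences of each letter determine $u$. Hence, for some $n$ with $q\le n\le pq$,
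\begin{equation}\label{eq:cyc}
|\Cyc_n(f)|\ge\frac{s^q-s}{p^2q\,(q+1)^s}.
\end{equation}
Let $q\to\infty$ and apply Proposition~\ref{prop:horse}(b).
\end{proof}

Let $\mu$ be a nonatomic ergodic invariant probability measure. Then $\Pat(x,f,n)$ is defined for $\mu$-almost every $x$, and we denote the Shannon entropy of its distribution by $H_n(\mu)$. It is known that $\liminf H_n(\mu)/n$ is at least the Kolmogorov--Sinai entropy $h_\mu(f)$; see~\cite{BKP,GK}.

\begin{corollary}
If $f$ is $C^1$ and $\mu$ is as above, then $\limsup H_n(\mu)/n\le h(f)$. In particular, if $\mu$ has maximal entropy, then $H_n(\mu)/n$ converges to $h_\mu(f)$.
\end{corollary}

\begin{proof}
The set $V$ in Proposition~\ref{prop:outside} contains only finitely many recurrent points, so $\mu(V)=0$. Thus almost every orbit avoids $V$, and $H_n(\mu)\le\log C_1+(h(f)+\delta)n$.
\end{proof}

\section{Maps that are not $C^1$}\label{sec:cont}

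Theorem~\ref{th:laps} involves no smoothness, and it also applies to many continuous maps. Let $Z(f)$ be the closed set of points that have no neighborhood on which $f$ is piecewise monotone.

\begin{theorem}\label{th:cont}
Let $f$ be a map such that $\mu(Z(f))=0$ for every invariant Borel probability measure $\mu$. Then
$$\lim_{n\to\infty}\frac1n\log^+|\Al_n(f)|=\limsup_{n\to\infty}\frac1n\log^+|\Cyc_n(f)|=h(f).$$
This holds, in particular, if $Z(f)$ is countable and contains no periodic point.
\end{theorem}

\begin{proof}
The lower bounds follow from~\eqref{eq:lowerh} and~\eqref{eq:cyc}. For the upper bounds we may assume that $h(f)<\infty$. Fix $\eps>0$, and let $U_j$ be the closed $(1/j)$-neighborhood of $Z(f)$.

We claim that, for some $j$, every orbit segment of length $n\ge j$ visits $U_j$ at most $\eps n$ times. Otherwise, choose a segment that violates this for each $j$, and let $\mu$ be a weak limit point of the empirical measures of these segments. Then $\mu$ is invariant, and $\mu(U_j)\ge\eps$ for every $j$ because the sets $U_j$ are closed and decreasing. This gives $\mu(Z(f))\ge\eps$, a contradiction.

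The closure of $I\setminus U_j$ is compact and disjoint from $Z(f)$, so it is covered by finitely many disjoint intervals on which $f$ is monotone. Hence $\Al_n(f)\subseteq\cL_n(2\eps n,h(f))$ for large $n$. Since $\eps$ is arbitrary, Theorem~\ref{th:laps} gives the upper bounds. The last statement holds because the atoms of an invariant probability measure are periodic points.
\end{proof}

Some hypothesis is needed, by Misiurewicz's counterexample~\cite{Mis}. The following construction shows that Theorems~\ref{th:main} and~\ref{th:cycles} already fail for maps with a bounded derivative that is discontinuous at one point.

\begin{proposition}\label{prop:sharp}
For every $h\ge\log2$ there is a differentiable map $f:[0,1]\to[0,1]$, with $f'$ bounded on $[0,1]$ and continuous on $(0,1]$, such that $h(f)\le h$ and
$$\limsup_{n\to\infty}\frac1n\log^+|\Cyc_n(f)|\ge h+\log2 .$$
\end{proposition}

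\begin{proof}
Let $c_n(h)$ be the number of cyclic $\theta\in\S_n$ with $\rho(A_\theta)\le e^h$. We first show that
\begin{equation}\label{eq:many}
\limsup_{n\to\infty}\frac1n\log^+c_n(h)\ge h+\log2 .
\end{equation}

Let $b=2^a$, with $a\ge1$, and let $m$ be a large prime. Regard the first $b\lfloor m/b\rfloor$ elements of $[m]$ as the leaves, from left to right, of $\lfloor m/b\rfloor$ complete binary trees of height $a$. Let $G\subseteq\S_m$ be the group that acts by automorphisms on each tree and fixes the other elements, so $|G|=2^{(b-1)\lfloor m/b\rfloor}$. The {\em height} of a gap $i$ is the height of the lowest common ancestor of $i$ and $i+1$, or $a+1$ if they have none.

For $\sigma\in G$, a gap covers no gap of greater height. Each gap is covered by exactly one gap of the same height, and by at most $b$ others. Along a chain of coverings the height drops at most $a$ times. So a product of $p-1$ matrices $A_\sigma$ with $\sigma\in G$ has column sums at most $\sum_{i\le a}\binom{p-1}ib^i\le(pb)^a$.

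Take $p\ge3$ so large that $s=\lfloor e^{ph}/(pb)^a\rfloor\ge2$. Consider a map that sends $s$ disjoint closed intervals linearly onto $[0,1]$, in alternating directions, and is locally constant elsewhere. Each point of $(0,1)$ has $s$ preimages, so the transition matrices of its cycles have column sums at most $s$. By~\eqref{eq:cyc}, it has at least $(s^m-s)/(m(m+1)^s)$ cycles of length $m$. Let $\sigma_p$ be one of them, and let $\sigma_1,\dots,\sigma_{p-1}\in G$ satisfy $\sigma_{p-1}\circ\dots\circ\sigma_1=\mathrm{id}$. Define a cyclic permutation $\theta\in\S_{pm}$ by
$$\theta((r-1)m+i)=rm+\sigma_r(i)\quad(1\le r<p),\qquad\theta((p-1)m+i)=\sigma_p(i),$$
for $i\in[m]$.

The gaps $m,2m,\dots,(p-1)m$ are covered only by each other, so $A_\theta$ is block triangular with two diagonal blocks. The block of these gaps has column sums at most $2\le e^h$. The other block has spectral radius
$$\rho(A_{\sigma_1}\cdots A_{\sigma_p})^{1/p}\le\big((pb)^as\big)^{1/p}\le e^h.$$
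Thus $c_{pm}(h)\ge|G|^{p-2}(s^m-s)/(m(m+1)^s)$. Letting $m\to\infty$, the left side of~\eqref{eq:many} is at least
$$\Big(1-\frac1b\Big)\Big(1-\frac2p\Big)\log2+\frac1p\log s .$$
Letting $p\to\infty$, and then $b\to\infty$, proves~\eqref{eq:many}.

We now realize all these cycles by one map. If $\rho(A_\theta)\le e^h$, the positive vector
$$\ell=\sum_{i\ge0}(2e^h)^{-i}A_\theta^i\,(1,\dots,1)^{\mathsf T}$$
satisfies $A_\theta\ell\le2e^h\ell$. Place points $\frac13=y_1<\dots<y_n=\frac23$ with gaps proportional to $\ell$, and set $g(y_i)=y_{\theta(i)}$, $g(0)=0$ and $g(1)=1$. The difference quotients of $g$ between consecutive points $y_i$ have modulus at most $2e^h$, and those on $[0,\frac13]$ and $[\frac23,1]$ lie in $[1,2]$. So $g$ extends to a $C^1$ map that is monotone on each of these intervals, with $g'(y_i)=0$, $g'(0)=g'(1)=1$ and $|g'|\le4e^h$.

If a map is monotone between consecutive points of a finite invariant set containing the endpoints, its entropy is $\log^+$ of the spectral radius of its transition matrix~\cite[Section~4.4]{ALM}. The two outer intervals contribute only the eigenvalue $1$, so $h(g)\le h$.

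List the maps $g$ obtained from all such cycles as $g_1,g_2,\dots$. Let $f$ be an affinely rescaled copy of $g_i$ on $[2^{-i},2^{-i}+4^{-i}]$, and the identity elsewhere. Then $f$ is $C^1$ on $(0,1]$ with bounded derivative, and $|f(x)-x|\le x^2$ gives $f'(0)=1$. Every ergodic measure is carried by one of these intervals or by a fixed point, so $h(f)\le h$ by the variational principle. Finally, $|\Cyc_n(f)|\ge c_n(h)$ for $n\ge2$.
\end{proof}

\section{Open questions and further work}\label{sec:open}

\subsection{All cycles of bounded entropy}

Theorem~\ref{th:laps} shows that $e^{hn+o(n)}$ permutations with few laps are compatible with entropy $h$. By~\eqref{eq:many}, dropping the condition on laps adds at least $\log2$ to the upper growth rate when $h\ge\log2$. This is one free choice between an ascent and a descent for each point, and we do not know whether more can be gained.

\begin{question}
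Is $\limsup_{n\to\infty}\frac1n\log^+c_n(h)=h+\log2$ for every $h\ge0$?
\end{question}

Summing Theorem~\ref{th:seq} over all descent sets produces exactly such a factor $2$ per point. The step that does not carry over is Lemma~\ref{lem:recover}. With many laps, the data needed to interleave the sets $P_r$ are no longer negligible.

\subsection{Discontinuous maps}

All our results concern continuous maps, whereas~\cite{BKP} allows finitely many jumps, as in the sawtooth maps of~\cite{Eli}. We used continuity to obtain horseshoes in Lemma~\ref{lem:weight}, and to obtain sinks in Lemma~\ref{lem:fewlaps}. A piecewise contraction can have an attractor that is not periodic, so a formula for piecewise $C^1$ maps may need a broader definition of $\beta(f)$.

\end{document}
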